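\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}

\title[The KdV--KdV Boussinesq system]{Sharp well-posedness for the two-dimensional KdV--KdV Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Sobolev spaces in which the two-dimensional KdV--KdV Boussinesq system is locally well-posed. For irrotational data, well-posedness was known in $H^s(\R^2)$ for $s>3/2$ and ill-posedness for $s<-3/2$. We prove that well-posedness holds if and only if $s\ge -3/4$. For data with vorticity it holds if and only if $s\ge0$, and then uniqueness is unconditional. Below these exponents we obtain norm inflation. At $s=-3/4$ the usual bilinear estimate in Bourgain spaces is false. We replace it by an estimate for a singular trilinear form, which we prove by combining the nonlinear Loomis--Whitney inequality with a paraxial approximation of the resonance function.
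\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem for the KdV--KdV Boussinesq system
\begin{align}\label{sys}
\begin{cases}
\p_t\eta+\nabla\cdot v+a\,\nabla\cdot\Delta v+\nabla\cdot(\eta v)=0,\\
\p_t v+\nabla\eta+c\,\nabla\Delta\eta+\frac12\nabla|v|^2=0,\qquad (t,x)\in\R\times\R^2,\\
(\eta,v)(0)=u_0.
\end{cases}
\end{align}
The unknown $u=(\eta,v)$ takes values in $\R\times\R^2$, and we assume throughout that
\[
a=c>0\qquad\text{or}\qquad a,c<0.
\]
These are the systems with third order dispersion in the $abcd$ family of long wave models \cite{BCS1,BCL}. The first case describes gravity water waves, and the second describes waves with strong surface tension. Here $\eta$ is the surface elevation and $v$ is a horizontal velocity. The vorticity $\operatorname{curl}v$ does not depend on time, and we call $u$ \emph{irrotational} when it vanishes. Our purpose is to find the lowest regularity at which \eqref{sys} is locally well-posed.

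Let us recall what is known. The one-dimensional problem was treated by Bona, Chen and Saut \cite{BCS2}. In two dimensions, Linares, Pilod and Saut \cite{LPS} proved local well-posedness in $H^s$ for irrotational data and $s>3/2$, using local smoothing, maximal function and Strichartz estimates. Linares, Panthee and Silva \cite{LPaS} reached the same exponent for a system of this type written in terms of the velocity potential, improving a result of Quintero \cite{Qu}. In the opposite direction, Kwak and Maul\'en \cite{KM} showed that for $a=c>0$ the flow map is discontinuous at the origin when $s<-3/2$. These results leave open the range $-3/2\le s\le3/2$, which contains both $L^2$ and the energy space $H^1$.

There are three difficulties. First, the dispersion relation is asymptotic to a multiple of $\pm|\xi|^3$, so that resonant triads exist at all frequency scales, in contrast with the KdV equation. Secondly, the high $\times$ high $\to$ low interaction is critical at $s=-3/4$. All dyadic modulations then contribute equally, and the standard bilinear estimate fails (see Appendix). Thirdly, the rotational part of $v$ does not disperse at all.

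To measure the rotational part separately, we put
\[
\Pi u:=(\eta,\nabla\Delta^{-1}\nabla\cdot v),\qquad
\|u\|_{\cH^s}:=\|\Pi u\|_{H^s}+\|(1-\Pi)u\|_{H^{s_+}},
\]
where $s_+:=\max\{s,0\}$. Thus $\cH^s=H^s$ for $s\ge0$. For $s<0$ the space $\cH^s$ contains all irrotational elements of $H^s$. Our main result is the following.

\begin{thm}\label{thm_well}
Let $s\ge-3/4$. For every $u_0\in\cH^s$ there are a time $T>0$, depending only on $s$ and $\|u_0\|_{\cH^{-3/4}}$, and a solution $u\in C([0,T];\cH^s)$ of \eqref{sys}. It is unique in the class \eqref{class} below. The map $u_0\mapsto u$ is Lipschitz continuous on bounded subsets of $\cH^s$.
\end{thm}

For $s\ge0$ no auxiliary space is needed.

\begin{thm}\label{thm_uu}
For every $u_0\in L^2$, the problem \eqref{sys} has at most one distributional solution in $L^\infty([0,T];L^2)$.
\end{thm}

Both exponents in the definition of $\cH^{-3/4}$ are optimal. We write $P_{\le N}$ for the Fourier projection onto $\{|\xi|\le N\}$.

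\begin{thm}\label{thm_ill}
Let $u_*\in H^\infty$ and $\delta>0$.

\noindent
(i) Let $s<-3/4$. There are $T\in(0,\delta)$ and a solution $u\in C([0,T];H^\infty)$ of \eqref{sys} such that $u(0)-u_*$ is irrotational and
\begin{align}\label{infl}
\|u(0)-u_*\|_{H^s}<\delta,\qquad \|P_{\le2}u(T)\|_{L^2}>\delta^{-1}.
\end{align}

\noindent
(ii) Let $s<0$. There are $T\in(0,\delta)$ and a solution $u\in C([0,T];H^\infty)$ such that $\Pi(u(0)-u_*)=0$ and \eqref{infl} holds.
\end{thm}

\noindent
\textbf{Remark.} (i) Consequently \eqref{sys} is locally well-posed for irrotational data in $H^s$ if and only if $s\ge-3/4$, and for general data in $H^s$ if and only if $s\ge0$. Below these exponents, the flow on smooth data has no extension that is continuous at even one point, whichever Sobolev norm is used for the solution.

\noindent
(ii) For the KdV equation, $-3/4$ is only the limit of the iteration method, and well-posedness persists down to $H^{-1}$ \cite{KV}. Theorem~\ref{thm_ill} shows that this does not happen for \eqref{sys}.

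\medskip

We now describe the function spaces and the main estimates. We write \eqref{sys} as $\p_tu+Au+B(u,u)=0$, where
\begin{align*}
Au&:=\bigl(\nabla\cdot(1+a\Delta)v,\ \nabla(1+c\Delta)\eta\bigr),\\
B(u,u')&:=\tfrac12\bigl(\nabla\cdot(\eta v'+\eta'v),\ \nabla(v\cdot v')\bigr).
\end{align*}
Both $A$ and $B$ take irrotational values. The group $S(t):=e^{-tA}$ is the identity on the range of $1-\Pi$. We put
\[
\cI F(t):=\int_0^tS(t-t')F(t')\,dt',\qquad \cQ(f,g):=\cI B\bigl(S(\cdot)f,S(\cdot)g\bigr).
\]
Let $h(r):=1$ if $a=c>0$, and $h(r):=-\{(1-ar^2)/(1-cr^2)\}^{1/2}$ if $a,c<0$. With $D=-i\nabla$, an irrotational $U=(\eta,v)$ is determined by
\[
U^\pm:=\eta\pm h(|D|)|D|^{-1}D\cdot v .
\]
This change of variables and its inverse have bounded symbols, and
\[
(S(t)U)^\pm=e^{\pm it\phi(|D|)}U^\pm,\qquad \phi(r):=r\,h(r)(cr^2-1).
\]
With $\kappa:=\sqrt{ac}$ we have
\begin{align}\label{symb}
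\phi(0)=0,\qquad |\p_r^k(\phi(r)-\kappa r^3)|\lesssim_k\jb r^{1-k}\quad(r\ge0,\ k\ge0).
\end{align}
We also write $\phi(\xi)$ for $\phi(|\xi|)$. The Bourgain norms \cite{Bo} are
\[
\|z\|_{X^{s,\beta}_\pm}:=\|\jb\xi^s\jb{\tau\mp\phi(\xi)}^\beta\widehat z\|_{L^2_{\tau,\xi}},\qquad
\|U\|_{X^{s,\beta}}:=\sum_\pm\|U^\pm\|_{X^{s,\beta}_\pm},
\]
where $X^{s,\beta}$ consists of irrotational functions. We fix
\[
b:=\frac12-\frac1{200}.
\]
For $0<T\le1$, let $Y^s_T$ be the space of irrotational $W\in C([0,T];H^{s+1/8})$ with
\[
\|W\|_{Y^s_T}:=\|\mathbf 1_{[0,T]}W\|_{X^{s+1/8,b}}+\sup_{0\le t\le T}\|W(t)\|_{H^{s+1/8}}<\infty,
\]
and let $Y_T:=Y_T^{-3/4}$. Our solutions satisfy
\begin{align}\label{class}
u-S(t)u_0\in Y_T .
\end{align}
For such $u$ the nonlinearity means the limit of $B(P_{\le N}u,P_{\le N}u)$ in the sense of distributions. The next proposition shows that this limit exists. It is the usual product when $u\in L^2_{t,x}$.

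\begin{prop}\label{prop_main}
Let $s\ge-3/4$. Let $U,W,f,g$ be irrotational, and let $Z$ be independent of $t$. Then
\begin{align}
\|B(U,W)\|_{X^{s+1/8,-b}}&\lesssim\|U\|_{X^{s,b}}\|W\|_{X^{-5/8,b}}+\|U\|_{X^{-3/4,b}}\|W\|_{X^{s+1/8,b}},\label{BE1}\\
\|B(Z,U)\|_{X^{s+1/8,-b}}&\lesssim\|Z\|_{H^{-1/16}}\|U\|_{X^{s,b}}+\|Z\|_{H^s}\|U\|_{X^{-3/4,b}},\label{BE2}\\
\|B(u,u)\|_{X^{-5/8,-b}}&\lesssim\|u\|_{L^{15/4}_tL^2_x}^2,\label{BE3}\\
\|\cQ(f,g)\|_{Y_1^s}&\lesssim\|f\|_{H^s}\|g\|_{H^{-3/4}}+\|f\|_{H^{-3/4}}\|g\|_{H^s}.\label{TE}
\end{align}
\end{prop}

As usual, the estimates are proved for regular functions and the operators are extended by continuity.

The space $Y_T$ gives up a little modulation regularity in exchange for $1/8$ of a derivative. The idea of reaching an endpoint by changing the norm in which the critical interaction is measured goes back to Bejenaru and Tao \cite{BT}. It was developed for quadratic Schr\"odinger and KdV type equations in \cite{Gu,Ki,KT,Ka}. For the resonant interactions we use the nonlinear Loomis--Whitney inequality \cite{BCW,BHT,KS}, following its applications to the Zakharov system \cite{BHHT} and the Zakharov--Kuznetsov equation \cite{Kin}.

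The new ingredient is the bound for $\sup_t\|\cQ(f,g)(t)\|_{H^{-5/8}}$ in \eqref{TE}. It concerns a trilinear form with a kernel like $1/\Omega$, where $\Omega$ is the resonance function. Summing the Loomis--Whitney inequality over the dyadic values of $|\Omega|$ loses a logarithm of the high frequency. We use the cancellation in the kernel instead. Up to acceptable errors, $\Omega$ can be replaced by the resonance function of a paraxial Schr\"odinger equation, for which the form is estimated in physical space.

Implicit constants may depend on $a,c,s$. We fix a small $\ve>0$ and then a large dyadic number $N_0$, both depending only on $a,c$. Section 2 collects linear and bilinear lemmas. We prove \eqref{BE1}--\eqref{BE3} in Section 3 and \eqref{TE} in Section 4. The three theorems are proved in Section 5.

\section{Preliminaries}

For $N\in2^{\mathbb Z}$ let $\cA_N:=\{N\le|\xi|<2N\}$. For a sign $\iota$ and $L\ge1$, a \emph{block of type} $(\iota,N,L)$ is a function in $L^2(\R^3)$ whose Fourier transform is supported in
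\[
\{(\tau,\xi)~;~\xi\in\cA_N,\ |\tau-\iota\phi(\xi)|\le L\}.
\]
A function $z\in X_\iota^{0,\beta}$ with frequencies in $\cA_N$ is a sum over dyadic $L\ge1$ of blocks of $L^2$ norm $\lesssim L^{-\beta}\|z\|_{X^{0,\beta}_\iota}$. A block can be written as
\[
\int_{|\sigma|\le L}e^{it\sigma}e^{i\iota t\phi(D)}f_\sigma\,d\sigma .
\]
Hence mixed Lebesgue estimates for free waves pass to blocks with a factor $L^{1/2}$.

\begin{lem}\label{lem_lin}
Let $z$ have frequencies in $\cA_N$, with $N\gg1$. If $z$ is a block of type $(\iota,N,L)$, then
\begin{align}\label{str}
\|z\|_{L^q_tL^p_x}\lesssim N^{-1/q}L^{1/2}\|z\|_{L^2}\qquad(2<q\le\infty,\ \tfrac1q+\tfrac1p=\tfrac12).
\end{align}
In general,
\begin{align}
\|z\|_{L^4_xL^2_t}&\lesssim N^{-5/8}\|z\|_{X_\iota^{0,b}},\label{L42}\\
\|z\|_{L^\infty_xL^2_t}&\lesssim N^{1-3b}\|z\|_{X_\iota^{0,b}},\label{Linf2}\\
\|z\|_{L^{15/7}_tL^\infty_x}&\lesssim N^{11/10-3b}\|z\|_{X_\iota^{0,b}}.\label{Lqinf}
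\end{align}
The last three estimates hold with $N=1$ when $z$ has frequencies in a fixed ball.
\end{lem}

\begin{proof}
By \eqref{symb}, $N^{-3}\phi(N\xi)$ converges smoothly on annuli to $\kappa|\xi|^3$, whose Hessian is nondegenerate. By stationary phase, the kernel of $e^{it\phi(D)}$ smoothly localized to $|\xi|\sim N$ is $O((N|t|)^{-1})$. The $TT^*$ argument gives \eqref{str}.

Next let $\widehat f$ be supported in $\cA_N$, and put $E_r(x):=\int_{\mathbb S^1}e^{irx\cdot\omega}\widehat f(r\omega)\,d\omega$. Since $\phi'(r)\sim r^2$, Plancherel's theorem in $t$ gives
\[
\|e^{i\iota t\phi(D)}f(x)\|_{L^2_t}^2\sim\int|E_r(x)|^2dr .
\]
The Stein--Tomas theorem for the circle gives $\|E_r\|_{L^6}\lesssim r^{-1/3}\|\widehat f(r\cdot)\|_{L^2(\mathbb S^1)}$. Therefore a block satisfies $\|z\|_{L^6_xL^2_t}\lesssim N^{-5/6}L^{1/2}\|z\|_{L^2}$. By H\"older's inequality, $\|z\|_{L^4_xL^2_t}\lesssim N^{-5/8}L^{3/8}\|z\|_{L^2}$. Summing in $L$, we get \eqref{L42}.

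Estimate \eqref{Linf2} follows from Plancherel's theorem in $t$, the Cauchy--Schwarz inequality in $\xi$, and
\[
\sup_\tau\int_{\cA_N}\jb{\tau-\iota\phi(\xi)}^{-2b}d\xi\lesssim N^{-1}N^{3(1-2b)} .
\]

For a block, \eqref{str} with $(q,p)=(15/7,30)$ and Bernstein's inequality give
\[
\|z\|_{L^{15/7}_tL^\infty_x}\lesssim N^{-2/5}L^{1/2}\|z\|_{L^2}.
\]
Bernstein's inequalities in $x$ and $t$ alone give the bound $NL^{1/30}\|z\|_{L^2}$. We use the first bound for $L\le N^3$ and the second for $L>N^3$, and obtain \eqref{Lqinf}. For bounded frequencies, Bernstein's inequality in $x$ and the Sobolev embedding in $t$ suffice.
\end{proof}

\begin{lem}\label{lem_bil}
Let $z_j$ be blocks of type $(\iota_j,N_j,L_j)$, with $N_1\ge N_2$ and $N_1\ge N_0/2$. Then
\[
\|z_1z_2\|_{L^2}\lesssim N_2^{1/2}N_1^{-1}(L_1L_2)^{1/2}\|z_1\|_{L^2}\|z_2\|_{L^2}.
\]
\end{lem}

\begin{proof}
If $N_2\ge\ve N_1$, we apply \eqref{str} with $q=p=4$. Let $N_2<\ve N_1$, and fix an output frequency $(\tau,\xi)$. On the disc $|\xi_2|<2N_2$, the function $\iota_1\phi(\xi-\xi_2)+\iota_2\phi(\xi_2)$ is Lipschitz. Its derivative in the direction $\xi/|\xi|$ has constant sign and size $\sim N_1^2$. Thus the set of $(\tau_2,\xi_2)$ contributing to $\widehat{z_1z_2}(\tau,\xi)$ has measure
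\[
\lesssim\min\{L_1,L_2\}\cdot N_2\cdot N_1^{-2}\max\{L_1,L_2\}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

We use the following result of Kinoshita and Schippa \cite[Theorem 4.1]{KS}. Let $\Sigma_1,\Sigma_2,\Sigma_3\subset\R^3$ be graphs of functions with bounded first and second derivatives over open convex sets. Suppose that their unit normals satisfy $|\det(n_1,n_2,n_3)|\ge\vartheta>0$ on $\Sigma_1\times\Sigma_2\times\Sigma_3$. Then
\begin{align}\label{KS}
\|(F_1d\sigma_1)*(F_2d\sigma_2)\|_{L^2(\Sigma_3)}\le C\vartheta^{-1/2}\|F_1\|_{L^2(\Sigma_1)}\|F_2\|_{L^2(\Sigma_2)},
\end{align}
where $C$ does not depend on the surfaces.

Let $\Gamma:=\{\xi_1+\xi_2+\xi_3=0\}\subset(\R^2)^3$, with the measure $d\xi_1d\xi_2$. For given signs $\iota_j$, let
\[
\Omega:=\iota_1\phi(\xi_1)+\iota_2\phi(\xi_2)+\iota_3\phi(\xi_3).
\]

\begin{lem}\label{lem_LW}
Let $Q_j$ be open squares on whose closures $|\xi|\sim N_j$. Suppose that $|(p_1-p_2)\wedge(p_1-p_3)|\ge d>0$ for all $p_j\in\iota_j\nabla\phi(Q_j)$. Then, for $f_j\ge0$ supported in $Q_j$ and $\omega\in\R$,
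\[
\int_\Gamma\delta(\Omega+\omega)\prod_{j=1}^3f_j(\xi_j)\lesssim d^{-1/2}\prod_{j=1}^3\|f_j\|_{L^2}.
\]
\end{lem}

\begin{proof}
We apply \eqref{KS} to the graphs of $\iota_j\phi$ over $Q_j$, the third one being translated and reflected. On $Q_j$ we have $\jb{\nabla\phi}\sim w_j:=\jb{N_j}^2$, so we can take $\vartheta\sim d/(w_1w_2w_3)$. The measure $f_jd\xi$ has a density with respect to $d\sigma_j$ whose $L^2(\Sigma_j)$ norm is $\sim w_j^{-1/2}\|f_j\|_{L^2}$. The factors $w_j$ cancel.
\end{proof}

The next lemma is the source of the cancellation needed at the endpoint. Its right hand side involves no regularity or integrability of $k$.

\begin{lem}\label{lem_par}
Let $\alpha_1,\alpha_2>0$ and $E(t):=e^{it(\alpha_1D_1+\alpha_2D_2^2)}$. Let $k\in L^1\cap L^\infty(\R)$, and let $f,g\in L^2(\R^2)$ have compact Fourier support. Then
\[
\Bigl\||D_2|^{1/2}\int k(t)\,E(t)f\,\overline{E(t)g}\,dt\Bigr\|_{L^2(\R^2)}
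\lesssim(\alpha_1\alpha_2)^{-1/2}\|k\|_{L^\infty}\|f\|_{L^2}\|g\|_{L^2}.
\]
\end{lem}

\begin{proof}
For $y\in\R$ let $f_y:=f(y,\cdot)$, $g_y:=g(y,\cdot)$ and
\[
J_y(t,x_2):=|D_2|^{1/2}\bigl(e^{it\alpha_2D_2^2}f_y\ \overline{e^{it\alpha_2D_2^2}g_y}\bigr).
\]
Up to a constant, the Fourier transform of $J_y$ in $x_2$ is
\[
|\zeta|^{1/2}e^{it\alpha_2\zeta^2}\int e^{2it\alpha_2\zeta\nu}\,\widehat{f_y}(\nu+\zeta)\overline{\widehat{g_y}(\nu)}\,d\nu .
\]
Plancherel's theorem in $t$ gives the identity of Ozawa and Tsutsumi \cite{OT},
\[
\|J_y\|_{L^2_{t,x_2}}=C\alpha_2^{-1/2}\|f_y\|_{L^2}\|g_y\|_{L^2}.
\]
After the substitution $y=x_1+\alpha_1t$, the function to be estimated becomes
\[
\frac1{\alpha_1}\int k\Bigl(\frac{y-x_1}{\alpha_1}\Bigr)J_y\Bigl(\frac{y-x_1}{\alpha_1},x_2\Bigr)dy .
\]
By Minkowski's inequality, its $L^2$ norm is at most $\alpha_1^{-1/2}\|k\|_{L^\infty}\int\|J_y\|_{L^2}dy$. It remains to apply the Cauchy--Schwarz inequality in $y$.
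\end{proof}

We close this section with the linear estimates. Multiplication by the characteristic function of a time interval is bounded on $X^{s,\pm b}$, uniformly in the interval, because $b<1/2$.

\begin{prop}\label{prop_lin}
Let $\theta:=1/400$, $0<T\le1$ and $s\in\R$. For irrotational $F$ and time independent irrotational $G$,
\begin{align}
\|\cI F\|_{Y^s_T}&\lesssim T^\theta\|F\|_{X^{s+1/8,-b}},\label{duh}\\
\|S(\cdot)G\|_{Y^s_T}&\lesssim\|G\|_{H^{s+1/8}},\label{free}\\
\|\mathbf 1_{[0,T]}G\|_{X^{s,\pm b}}&\lesssim\|G\|_{H^{s\pm3b}}.\label{stat}
\end{align}
\end{prop}

\begin{proof}
Let $\psi\in C_0^\infty((-2,2))$ equal $1$ on $[0,1]$. By \cite[Lemma 2.1]{GTV},
\[
\|\psi(t/T)\cI F\|_{X^{\sigma,\beta}}\lesssim T^{1-\beta+\beta'}\|F\|_{X^{\sigma,\beta'}}\qquad(-\tfrac12<\beta'\le0\le\beta\le\beta'+1).
\]
We take $\beta'=-b$ and $\beta=1/2+\theta$ to get \eqref{duh}. For \eqref{free} and \eqref{stat} we first multiply by $\psi(t)$. Then \eqref{free} is immediate, and \eqref{stat} follows from $\jb{\phi(\xi)}\sim\jb\xi^3$.
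\end{proof}

\section{Proof of the bilinear estimates}

For three dyadic frequencies $N_1,N_2,N_3$ we put
\[
N:=\max_jN_j,\qquad M:=\min_jN_j,\qquad K:=\min\{N^{-3/2}M^{-1/2},\,N^{-1}M^{1/2}\}.
\]
The sets $\cA_{N_j}$ interact only if the middle frequency is at least $N/2$, which we always assume.

\begin{prop}\label{prop_block}
Let $z_j$ be blocks of type $(\iota_j,N_j,L_j)$, with $N\ge N_0$. Then
\[
\Bigl|\int_{\R^3}z_1z_2z_3\Bigr|\lesssim\min\{K,L_{\max}^{-1/2}\}\prod_{j=1}^3L_j^{1/2}\|z_j\|_{L^2},
\qquad L_{\max}:=\max_jL_j .
\]
\end{prop}

\begin{proof}
We place the factor with the largest $L_j$ in $L^2$ and apply Lemma~\ref{lem_bil} to the other two. This gives the constant $N^{-1/2}L_{\max}^{-1/2}$. Applying the same lemma to the highest and lowest frequencies gives the constant $N^{-1}M^{1/2}$. It remains to obtain $N^{-3/2}M^{-1/2}$, and by the first bound we may suppose that $L_{\max}\le\ve N^2M$. Then $|\Omega|\le3\ve N^2M$ on the domain of integration.

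Consider a point of $\Gamma$ with $\xi_j\in\cA_{N_j}$ and $|\Omega|\le3\ve N^2M$. Put $p_j:=\iota_j\nabla\phi(\xi_j)$. We claim that
\begin{align}\label{trans}
|(p_1-p_2)\wedge(p_1-p_3)|\gtrsim N^3M .
\end{align}
The left hand side is symmetric, so we may order $r_j:=|\xi_j|$ as $r_1\ge r_2\ge r_3$. If $\iota_1=\iota_2$, then $|\Omega|\ge\kappa r_1^3-O(N)$, which is impossible. Hence $\iota_1=-\iota_2$. Since $r_1-r_2\le r_3$, \eqref{symb} gives
\[
r_1^3-r_2^3\le r_3^3+O(\ve N^2M+M).
\]
Dividing by $r_1^2+r_1r_2+r_2^2\ge\max\{3r_3^2,N^2\}$, we get $r_1-r_2\le r_3/2$. By Heron's formula,
\[
4|\xi_1\wedge\xi_2|^2=\bigl((r_1+r_2)^2-r_3^2\bigr)\bigl(r_3^2-(r_1-r_2)^2\bigr)\gtrsim N^2M^2 .
\]
Write $p_j=\lambda_j\xi_j$, where $\lambda_j:=\iota_j\phi'(r_j)/r_j$. On $\Gamma$ we have
\[
(p_1-p_2)\wedge(p_1-p_3)=\bigl\{\lambda_1\lambda_2+\lambda_3(\lambda_1+\lambda_2)\bigr\}\,\xi_1\wedge\xi_2 .
\]
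From \eqref{symb},
\begin{gather*}
|\lambda_1\lambda_2|=9\kappa^2r_1r_2+O(1),\qquad |\lambda_3|\le3\kappa r_3+O(r_3^{-1}),\\
|\lambda_1+\lambda_2|\le(3\kappa+O(N^{-2}))\,r_3/2 .
\end{gather*}
So the expression in braces has modulus at least $4\kappa^2r_1r_2$, and \eqref{trans} follows.

Moreover $p_1-p_2=(\lambda_1+\lambda_2)\xi_1+\lambda_2\xi_3=O(NM)$ and $p_1-p_3=O(N^2)$. The Hessian of $\phi$ is $O(|\xi|+|\xi|^{-1})$. If each $\xi_j$ is moved by at most $2\ve M$, then $p_1,p_2$ change by $O(\ve NM)$ and $p_3$ changes by $O(\ve N^2)$. Therefore \eqref{trans} remains valid after such a perturbation.

Now we tile the plane by squares of side $\ve M$. Lemma~\ref{lem_LW} applies, with $d\sim N^3M$, to each triple of squares that contains a point as above. There are $O(1)$ choices for the square of the lowest frequency, and each of the other two squares determines the remaining one up to $O(1)$ choices. By the Cauchy--Schwarz inequality,
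\[
\int_\Gamma\delta(\Omega+\omega)\prod_jf_j(\xi_j)\lesssim N^{-3/2}M^{-1/2}\prod_j\|f_j\|_{L^2}
\qquad(|\omega|\le3\ve N^2M)
\]
for $f_j\ge0$ supported in $\cA_{N_j}$. We apply this to $f_j(\xi)=|\widehat{z_j}(\sigma_j+\iota_j\phi(\xi),\xi)|$ with $\omega=\sigma_1+\sigma_2+\sigma_3$, and integrate over $|\sigma_j|\le L_j$.
\end{proof}

We record three consequences, all for $N\ge N_0$. We have
\[
\min\{K,L_{\max}^{-1/2}\}\le K^{24/25}L_{\max}^{-1/50},\qquad 3(1/2-b)<1/50,\qquad 1-b>1/2 .
\]
Summing over the modulations, we see that functions $z_j$ with frequencies in $\cA_{N_j}$ satisfy
\begin{align}
\Bigl|\int z_1z_2z_3\Bigr|&\lesssim K^{24/25}\prod_j\|z_j\|_{X^{0,b}_{\iota_j}},\label{tri1}\\
\Bigl|\int z_1z_2z_3\Bigr|&\lesssim K\prod_j\|z_j\|_{X^{0,1-b}_{\iota_j}}.\label{tri2}
\end{align}
Next let $f_j$ be supported in $\cA_{N_j}$. We take $\widehat{z_j}=|f_j(\xi)|\mathbf 1_{|\tau-\iota_j\phi(\xi)|\le L_j}$ with $L_1=L_2=1$ and $L_3=L+2$. This gives
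\begin{align}\label{level}
\int_\Gamma\mathbf 1_{|\Omega|\le L}\prod_j|f_j(\xi_j)|\lesssim LK\prod_j\|f_j\|_{L^2}\qquad(L\ge1).
\end{align}

Each of $B(U,W)^\pm$ is a finite sum of terms
\[
|D|m_3(D)\bigl[m_1(D)U^{\iota_1}\cdot m_2(D)W^{\iota_2}\bigr]
\]
with bounded symbols $m_j$. These symbols affect none of our norms, so we drop them. The same applies to $B(Z,U)$. We argue by duality, and the index $3$ always refers to the test function.

\begin{proof}[Proof of \eqref{BE1}]
We decompose all three functions dyadically in frequency. In passing from $s=-3/4$ to a larger $s$, each piece acquires the factor
\[
\jb{N_3}^{s+3/4}\lesssim\max\{\jb{N_1},\jb{N_2}\}^{s+3/4},
\]
which we place on the input of higher frequency. So it is enough to treat $s=-3/4$. Put
\[
\mathfrak w:=N_3\jb{N_3}^{-5/8}\jb{N_1}^{3/4}\jb{N_2}^{3/4}.
\]
The weight in \eqref{BE1} is $\mathfrak w\jb{N_2}^{-1/8}$. We distinguish three cases, which will be used again in Section 4.

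\smallskip
(I) $N<N_0$. We do not decompose further. H\"older's inequality suffices, since $\|z\|_{L^3}\lesssim\|z\|_{X^{0,1/6}_\iota}$ for bounded frequencies.

\smallskip
(II) $N\ge N_0$ and $N_3\ge\ve N$. Here $\mathfrak w\lesssim N^{9/8}\jb M^{3/4}$. Summing separately over $M\le1$ and $1<M\le N$, we find
\[
\sum_{M\le N}\jb M^{3/4}K^{24/25}\lesssim N^{-6/5}+N^{3/4-48/25}.
\]
Both exponents are less than $-9/8$. Hence
\begin{align}\label{sumII}
\sum_{\rm(II)}\mathfrak w\,K^{24/25}<\infty,
\end{align}
and we conclude by \eqref{tri1}.

\smallskip
(III) $N\ge N_0$ and $N_3<\ve N$. Here $N_3=M$, $N_1\sim N_2\sim N$, and
\begin{align}\label{sumIII}
\mathfrak w\,N^{-3/2}M^{-1/2}\sim M^{1/2}\jb M^{-5/8}.
\end{align}
Since $(N^{3/2}M^{1/2})^{1/25}\le N^{2/25}$, we obtain
\[
\mathfrak w\jb{N_2}^{-1/8}K^{24/25}\lesssim N^{2/25-1/8}M^{1/2}\jb M^{-5/8}.
\]
This is summable, and \eqref{tri1} applies again.
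\end{proof}

\begin{proof}[Proof of \eqref{BE2}]
We use an inhomogeneous decomposition. Let the input $z_1$ and the test function $z_3$ have frequencies $\jb\xi\sim N_1$ and $\jb\xi\sim N_3$, and let $N:=\max\{N_1,N_3\}$. We normalize $z_1$ and $z_3$ in $X^{0,b}_{\iota_1}$ and $X^{0,b}_{\iota_3}$. Only the part $Z'$ of $Z$ with frequencies $\lesssim N$ contributes.

Suppose that $N<N_0$ or $\min\{N_1,N_3\}\ge\ve N$. By \eqref{L42},
\[
\Bigl|\int Z'z_1z_3\Bigr|\le\|Z'\|_{L^2_x}\|z_1\|_{L^4_xL^2_t}\|z_3\|_{L^4_xL^2_t}\lesssim N^{1/16-5/4}\|Z\|_{H^{-1/16}} .
\]
The weight is $N_3^{s+9/8}N_1^{-s}\sim N^{9/8}$. We are left with $N^{-1/16}$, which is summable.

In the remaining case we may restrict $Z'$ to frequencies $\sim N$. The time frequencies satisfy $\tau_1+\tau_3=0$, so one of $z_1,z_3$ has modulation $\gtrsim N^3$. We place that factor in $L^2_{t,x}$ and apply \eqref{Linf2} to the other. Since $1-3b<0$,
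\[
\Bigl|\int Z'z_1z_3\Bigr|\lesssim N^{-3b}\min\{N_1,N_3\}^{1-3b}\|Z'\|_{L^2}.
\]
If $N=N_1$, we use the first term on the right of \eqref{BE2}, and the total factor is $\lesssim N^{9/8+1/16-3b}$. If $N=N_3$, we use the second term, and the total factor is
\[
\lesssim N^{9/8-3b}N_1^{7/4-3b}\le N^{23/8-6b}.
\]
Both powers of $N$ are negative, because $3b=1.485$.
\end{proof}

\begin{proof}[Proof of \eqref{BE3}]
We have $3/8+11/10-3b=-1/100$. Hence \eqref{Lqinf} can be summed to give
\[
\||D|z\|_{L^{15/7}_tL^\infty_x}\lesssim\|z\|_{X_\iota^{5/8,b}}.
\]
The products of components of $u$ are bounded in $L^{15/8}_tL^1_x$ by $\|u\|^2_{L^{15/4}_tL^2_x}$, and \eqref{BE3} follows by duality.
\end{proof}

\section{Proof of the endpoint estimate}

This section is devoted to \eqref{TE}. The main point is that the logarithm in the following proposition depends on $M$ and not on $N$.

\begin{prop}\label{prop_end}
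Let $N\ge N_0$ and $M=N_3<\ve N$, and let $f_j\in L^2$ be supported in $\cA_{N_j}$. Then, for all signs and $|t|\le2$,
\[
\Bigl|\int_\Gamma\frac{e^{it\Omega}-1}{i\Omega}\prod_jf_j(\xi_j)\Bigr|\lesssim N^{-3/2}M^{-1/2}\log(2+M)\prod_j\|f_j\|_{L^2}.
\]
\end{prop}

\begin{proof}
Put $K_0:=N^{-3/2}M^{-1/2}$, so that $K\le K_0$. Young's inequality gives
\begin{align}\label{young}
\int_\Gamma\prod_j|f_j(\xi_j)|\lesssim M\prod_j\|f_j\|_{L^2}.
\end{align}
If $\iota_1=\iota_2$, then $|\Omega|\sim N^3$, and we are done because $N^{-3}M\le K_0$. By symmetry we may now assume $\iota_1=+$ and $\iota_2=-$.

We decompose $f_1$ into pieces supported in squares of side $M$. For each piece, only a square of side $O(M)$ in the support of $f_2$ is relevant, and these squares have bounded overlap. By the Cauchy--Schwarz inequality it suffices to consider one piece. After a rotation we can write
\[
\xi_1=(R+\mu,\nu),\qquad-\xi_2=(R+\mu',\nu'),\qquad R\sim N,\quad\mu,\mu',\nu,\nu'=O(M).
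\]
We normalize $\|f_j\|_{L^2}=1$ and put $\Lambda:=\jb M^3$.

\smallskip
\emph{Step 1: removal of the small values of $\Omega$.} We have
\[
\Bigl|\frac{e^{it\Omega}-1}{i\Omega}-\frac{1-e^{it\Omega}}{\Lambda-i\Omega}\Bigr|\lesssim\frac{\Lambda}{\jb\Omega(\Lambda+|\Omega|)} .
\]
By \eqref{level}, the contribution of this difference is
\[
\lesssim K_0\sum_{L\ge1\text{ dyadic}}\frac{\Lambda}{\Lambda+L}\lesssim K_0\log(2+M).
\]
The factor $e^{it\Omega}=\prod_je^{it\iota_j\phi(\xi_j)}$ can be absorbed into the $f_j$. It is therefore enough to prove
\begin{align}\label{goal}
\Bigl|\int_\Gamma\frac{f_1f_2f_3}{\Lambda-i\Omega}\Bigr|\lesssim K_0 .
\end{align}

\emph{Step 2: paraxial approximation.} Let
\[
\Omega_0:=\alpha_1(\mu-\mu')+\alpha_2(\nu^2-\nu'^2),
\]
where $\alpha_1:=\phi'(R)\sim N^2$ and $\alpha_2:=\phi'(R)/(2R)\sim N$. By Cauchy's mean value theorem, there is $r_*=R+O(M)$ such that
\[
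\phi(\xi_1)-\phi(\xi_2)=\frac{\phi'(r_*)}{2r_*}\bigl(|\xi_1|^2-|\xi_2|^2\bigr),
\]
and \eqref{symb} gives $\phi'(r_*)/(2r_*)=\alpha_2(1+O(M/N))$. Moreover
\[
|\xi_1|^2-|\xi_2|^2=\Bigl(1+\frac{\mu+\mu'}{2R}\Bigr)\bigl\{2R(\mu-\mu')+\nu^2-\nu'^2\bigr\}+O(M^3/N).
\]
Since $\phi(\xi_3)=O(\Lambda)$, we conclude that
\[
\Omega=\bigl(1+O(M/N)\bigr)\Omega_0+O(\Lambda).
\]
As $M/N<\ve$, this implies $\Lambda+|\Omega|\sim\Lambda+|\Omega_0|$, and hence
\[
\Bigl|\frac1{\Lambda-i\Omega}-\frac1{\Lambda-i\Omega_0}\Bigr|\lesssim\frac{\Lambda}{(\Lambda+|\Omega|)^2}+\frac MN\,\frac1{\Lambda+|\Omega|}.
\]
On the domain of integration, $|\Omega|\lesssim N^2M\le(N/M)^2\Lambda$. By \eqref{level}, the contribution of this difference is
\[
\lesssim K_0\Bigl(1+\frac MN\log\frac NM\Bigr)\lesssim K_0 .
\]
Thus we may replace $\Omega$ by $\Omega_0$ in \eqref{goal}.

\smallskip
\emph{Step 3: the paraxial form.} Note that $\xi_3=(\mu'-\mu,\nu'-\nu)$. We split $f_3$ according to the size of the second component of $\xi_3$.

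If $|\nu-\nu'|<M/2$, then $|\mu-\mu'|\ge M/2$, and so $|\Omega_0|\gtrsim N^2M$. By \eqref{young}, this part is $O(N^{-2})$, and $N^{-2}\le K_0$.

Suppose now that $f_3$ is supported where $|\nu-\nu'|\ge M/2$. Define $g_1,g_2,g_3$ by $\widehat{g_1}=f_1$, $\widehat{g_2}(\xi)=\overline{f_2(-\xi)}$ and $\widehat{g_3}=f_3$. From
\[
(\Lambda-i\Omega_0)^{-1}=\int_0^\infty e^{-\Lambda t}e^{it\Omega_0}dt
\]
we get
\[
\int_\Gamma\frac{f_1f_2f_3}{\Lambda-i\Omega_0}
=C\int_{\R^2}g_3\int_0^\infty e^{-\Lambda t}E(t)g_1\,\overline{E(t)g_2}\,dt\,dx,
\]
with $E(t)$ as in Lemma~\ref{lem_par}. That lemma, with $k(t)=\mathbf 1_{t>0}e^{-\Lambda t}$, bounds the right hand side by a constant times
\[
(\alpha_1\alpha_2)^{-1/2}\||D_2|^{-1/2}g_3\|_{L^2}\lesssim N^{-3/2}M^{-1/2}.
\]
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of \eqref{TE}]
As in the proof of \eqref{BE1}, it suffices to consider $s=-3/4$. The weight of a dyadic piece is then $\mathfrak w$. We first show that
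\begin{align}\label{sup}
\sup_{|t|\le2}\|\cQ(f,g)(t)\|_{H^{-5/8}}\lesssim\|f\|_{H^{-3/4}}\|g\|_{H^{-3/4}}.
\end{align}
By duality we must estimate $\int_0^t\int_{\R^2}z_1z_2z_3\,dx\,dt'$, where the $z_j$ are free waves.

After multiplication by the characteristic function of the time interval, a free wave with $L^2$ data is bounded in $X_\iota^{0,b}$. So case (I) is treated as before, and case (II) follows from \eqref{tri1} and \eqref{sumII}. In case (III) we use Proposition~\ref{prop_end} and \eqref{sumIII}. We sum over $N_1\sim N_2$ by the Cauchy--Schwarz inequality, and over $M$ by
\[
\sum_{M\in2^{\mathbb Z}}M^{1/2}\jb M^{-5/8}\log(2+M)<\infty .
\]
This proves \eqref{sup}. Continuity in time follows by approximating $f$ and $g$ with smooth functions.

Let $\psi$ be as in the proof of Proposition~\ref{prop_lin}. Then
\[
(\p_t+A)(\psi^2\cQ(f,g))=(\psi^2)'\cQ(f,g)+B(\psi Sf,\psi Sg).
\]
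Since $\jb\sigma^b\lesssim1+|\sigma|\jb\sigma^{b-1}$, it follows that
\[
\|\psi^2\cQ(f,g)\|_{X^{-5/8,b}}\lesssim\sup_{|t|\le2}\|\cQ(f,g)(t)\|_{H^{-5/8}}+\|B(\psi Sf,\psi Sg)\|_{X^{-5/8,b-1}}.
\]
In the last term the test function lies in $X_\iota^{5/8,1-b}$, and the inputs lie in $X^{-3/4,1-b}$. We can therefore use \eqref{tri2}. Case (I) is unchanged, and case (II) is summed by \eqref{sumII}. Case (III) is summed by \eqref{sumIII} and the Cauchy--Schwarz inequality, as above.
\end{proof}

\section{Proof of the main results}

We begin by reformulating the equation. Let $u_0\in\cH^{-3/4}$, and consider any splitting
\[
u_0=f+Z,\qquad f=\Pi f\in H^{-3/4},\quad Z\in L^2,\quad\Pi Z\in H^{9/10}.
\]
We put
\[
\Phi(t):=S(t)f,\qquad G:=AZ+B(Z,Z),\qquad u=Z+\Phi+W .
\]
Since $L^1\subset H^{-11/10}$, we have $G\in H^{-21/10}$. Note that
\[
-5/8+3b<9/10,\qquad-5/8-3b<-21/10 .
\]
Hence, by Proposition~\ref{prop_lin}, both $(S(t)-1)\Pi Z$ and $\cI G$ belong to $Y_T$. In particular, \eqref{class} is equivalent to $W\in Y_T$.

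Expanding $B(P_{\le N}u,P_{\le N}u)$ and using Proposition~\ref{prop_main}, we see that it converges in the sense of distributions. We also see that $u$ solves \eqref{sys} if and only if
\begin{align}\label{fix}
W=W_0-\cI\bigl[B(2\Phi+W,W)+2B(Z,\Phi+W)\bigr],
\end{align}
where
\[
W_0:=-\cQ(f,f)-\cI G .
\]

\begin{prop}\label{prop_well}
Let $s\ge-3/4$ and $0<T\le1$. Let $f\in H^s$ be irrotational, $Z\in H^{s_+}$ and $W_0\in Y^s_T$. Suppose that
\[
\|f\|_{H^{-3/4}}+\|Z\|_{H^{-1/16}}+\|W_0\|_{Y_T}\le\rho,
\]
and that $T^\theta\rho$ is smaller than a constant depending only on $a,c,s$. Then \eqref{fix} has a solution $W\in Y^s_T$ with
\begin{align}\label{rem}
\|W-W_0\|_{Y_T}\lesssim T^\theta\rho^2 .
\end{align}
The map $(f,Z,W_0)\mapsto W$ is Lipschitz continuous into $Y_T^s$ on bounded sets of such data.
\end{prop}

\begin{proof}
Let $\Psi(W)$ be the right hand side of \eqref{fix}, and put
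\[
n_s(W):=\|f\|_{H^s}+\|Z\|_{H^s}+\|W\|_{Y_T^s}.
\]
For $W,W'$ in the ball of radius $2\rho$ in $Y_T$, the estimates \eqref{BE1}, \eqref{BE2} and \eqref{duh} give
\begin{align*}
\|\Psi(W)-W_0\|_{Y^s_T}&\lesssim T^\theta\rho\,n_s(W),\\
\|\Psi(W)-\Psi(W')\|_{Y^s_T}&\lesssim T^\theta\rho\|W-W'\|_{Y^s_T}\\
&\quad+T^\theta\bigl(n_s(W)+n_s(W')\bigr)\|W-W'\|_{Y_T}.
\end{align*}
With $s=-3/4$, these show that $\Psi$ is a contraction on the ball and that \eqref{rem} holds. For general $s$, the first inequality shows that the Picard iterates are bounded in $Y^s_T$. The second then shows that they converge in $Y^s_T$. Applying the same estimates to two sets of data, first in $Y_T$ and then in $Y_T^s$, we get the Lipschitz bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_well}]
(Existence) Write $(1-\Pi)u_0=(0,V)$. We remove the static response to $|V|^2$ by choosing
\[
\eta_V:=\frac1{2c}(1-\Delta)^{-1}|V|^2,\qquad Z:=(\eta_V,V),\qquad f:=\Pi u_0-(\eta_V,0).
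\]
Since $\nabla\cdot V=0$ and $c\Delta\eta_V=c\eta_V-\frac12|V|^2$, we have
\[
G=\bigl(\nabla\cdot(\eta_VV),\ (1+c)\nabla\eta_V\bigr).
\]
For $\sigma\ge0$,
\[
\|\eta_V\|_{H^{\sigma+9/10}}\lesssim\|V\|_{H^\sigma}^2,\qquad
\|\eta_VV\|_{H^{\sigma-1/10}}\lesssim\|\eta_V\|_{H^{\sigma+9/10}}\|V\|_{H^\sigma}.
\]
For $\sigma=0$ these follow from the Sobolev and H\"older inequalities. The general case follows from $\jb{\xi_1+\xi_2}\lesssim\jb{\xi_1}\jb{\xi_2}$. Thus $f\in H^s$, $Z\in H^{s_+}$ and
\[
G\in H^{s_+-11/10}\subset H^{s+1/8-3b}.
\]
By \eqref{TE}, \eqref{duh} and \eqref{stat}, $W_0\in Y^s_1$. All these objects are polynomials in $u_0$, and they are Lipschitz on bounded subsets of $\cH^s$.

The same bounds with $s=-3/4$ allow us to take $\rho=C(1+\|u_0\|_{\cH^{-3/4}})^4$ in Proposition~\ref{prop_well}. This gives the solution, the stated dependence of $T$, and the Lipschitz continuity.

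(Uniqueness) If $W,W'\in Y_T$ solve \eqref{fix}, then
\[
W-W'=-\cI\bigl[B(2\Phi+W+W',W-W')+2B(Z,W-W')\bigr].
\]
By \eqref{BE1}, \eqref{BE2} and \eqref{duh}, $W=W'$ on a short initial interval. The class \eqref{class} is preserved when the initial time is moved to $t_1\in(0,T)$. Indeed, if $\widetilde W:=u-S(t)u_0$, then
\[
u(t_1+t)-S(t)u(t_1)=\widetilde W(t_1+t)-S(t)\widetilde W(t_1)\in Y_{T-t_1}
\]
by \eqref{free}. A continuity argument gives $W=W'$ on $[0,T]$.
\end{proof}

The proof also shows that regularity persists. Let $u$ be a solution in the class \eqref{class} with $u_0\in\cH^s$. Its $\cH^{-3/4}$ norm is bounded on $[0,T]$. So we can cover $[0,T]$ by finitely many applications of Theorem~\ref{thm_well}, and uniqueness gives $u\in C([0,T];\cH^s)$.

\begin{proof}[Proof of Theorem~\ref{thm_uu}]
We may assume $T\le1$. A distributional solution $u\in L^\infty([0,T];L^2)$ is weakly continuous in $L^2$ and satisfies $u=S(t)u_0-\cI B(u,u)$. We extend $u$ by zero outside $[0,T]$. Then \eqref{BE3} and \eqref{duh} show that \eqref{class} holds, and the uniqueness just proved applies.
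\end{proof}

The high-to-low transfer used in the next proof was exploited in \cite{BT,KM}. The sharp exponent comes from the choice of the following sets:
\begin{align*}
E&:=[N-N^{-1},N+N^{-1}]\times[-1,1],\\
E'&:=[-N^{-1},N^{-1}]\times[1/2,1],
\end{align*}
where $N\gg1$. They satisfy $|E|\sim|E'|\sim N^{-1}$ and
\begin{align}\label{geo}
\phi(\xi)=\phi(N)+O(N)\quad(\xi\in E),\qquad|E\cap(E+\zeta)|\sim N^{-1}\quad(\zeta\in E').
\end{align}
Put $m(\xi):=\xi/(|\xi|h(|\xi|))$. For a complex valued $z$, the function
\[
U[z]:=(\operatorname{Re}z,\ \operatorname{Re}m(D)z)
\]
is real and irrotational, with $U[z]^+=z$ and $U[z]^-=\bar z$. Suppose that $z$ has frequencies in $E$. Then, for $\zeta\in E'$, the velocity component of the Fourier transform of $B(U[z],U[z])$ equals
\begin{align}\label{vel}
\frac i4\,\zeta\,\mathcal F\bigl(|m(D)z|^2\bigr)(\zeta).
\end{align}
Note also that $m(\xi)\cdot m(\xi')$ is positive and comparable to $1$ for $\xi,\xi'\in E$.

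\begin{proof}[Proof of Theorem~\ref{thm_ill}]
Constants in this proof may depend on $u_*$. The data below belong to $H^\infty$, so the solutions are smooth by persistence of regularity.

(i) Let $\lambda\ge1$, $\widehat{z_0}:=\lambda N^{5/4}\mathbf 1_E$ and $g:=U[z_0]$. Then
\[
\|g\|_{H^\sigma}\sim\lambda N^{\sigma+3/4}\qquad(\sigma\in\R).
\]
We take $u_0:=u_*+g$, with $f:=\Pi u_*+g$ and $Z:=(1-\Pi)u_*$. Let $T:=\gamma/N$, where $\gamma>0$ is a small constant depending only on $a,c$.

We have $S(t)g=U[z(t)]$ with $z(t)=e^{it\phi(D)}z_0$, and
\[
\mathcal F\bigl(|m(D)z(t)|^2\bigr)(\zeta)=C\lambda^2N^{5/2}\int_{E\cap(E+\zeta)}m(\xi)\cdot m(\xi-\zeta)\,e^{it(\phi(\xi)-\phi(\xi-\zeta))}d\xi .
\]
By \eqref{geo}, the real part is $\gtrsim\lambda^2N^{3/2}$ for $0\le t\le T$ and $\zeta\in E'$. On $E'$, every component of $\mathcal FB(Sg,Sg)$ is $O(\lambda^2N^{3/2})$, and the symbol of $S(T-t)$ is the identity up to $O(N^{-1})$. By \eqref{vel}, we get $|\mathcal F\cQ(g,g)(T,\zeta)|\gtrsim\lambda^2N^{1/2}$ on $E'$ for large $N$. Therefore
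\[
\|P_{\le2}\cQ(g,g)(T)\|_{L^2}\gtrsim\lambda^2 .
\]

On the other hand, \eqref{TE} and Proposition~\ref{prop_lin} give
\[
\|W_0+\cQ(g,g)\|_{Y_T}\lesssim\lambda,\qquad\|W_0\|_{Y_T}\lesssim\lambda^2 .
\]
For fixed $\lambda$ and large $N$, Proposition~\ref{prop_well} applies with $s=-3/4$ and $\rho\sim\lambda^2$. By \eqref{rem}, $\|W-W_0\|_{Y_T}\lesssim N^{-\theta}\lambda^4\le1$. Since $P_{\le2}S(T)g=0$, we obtain
\[
\|P_{\le2}u(T)\|_{L^2}\ge C^{-1}\lambda^2-C\lambda .
\]
We choose $\lambda$ so that this exceeds $\delta^{-1}$. Then we choose $N$ so large that $T<\delta$ and $\|g\|_{H^s}<\delta$, which is possible because $s<-3/4$.

\smallskip
(ii) Fix a real $\chi\in C_0^\infty(\R^2)\setminus\{0\}$. With $\nabla^\perp=(-\p_2,\p_1)$, put
\[
V:=\lambda N^{-1}\nabla^\perp(\chi\sin Nx_1),\qquad u_0:=u_*+(0,V).
\]
We take $f:=\Pi u_*$ and $Z:=(1-\Pi)u_*+(0,V)$. For fixed $\lambda$, as $N\to\infty$, we have $V\to0$ in $H^\sigma$ for every $\sigma<0$, and $|V|^2\to\lambda^2\chi^2/2$ in $H^{-1}$. Hence
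\[
G=B(Z,Z)\to G_*+\lambda^2G_1\quad\text{in }H^{-2},\qquad G_1:=\bigl(0,\tfrac14\nabla\chi^2\bigr),
\]
where $G_*\in H^\infty$ depends only on $u_*$. Note that $P_{\le2}G_1\ne0$.

Let $\ell\ge1$ and $T:=\ell/\lambda^2\le1$. The function $\mathbf 1_{[0,T]}S(-t)\cI G_1$ is supported in $[0,1]$ and has total variation $O(T)$ with values in $L^2$. Its Fourier transform in time is therefore $O(T\jb\tau^{-1})$ in $L^2_x$. Since $b<1/2$, we get $\|\cI G_1\|_{Y_T}\lesssim T$. Also $\cI G_1(T)=TG_1+O(T^2)$ in $L^2$.

If $N$ is large in terms of $\lambda$, it follows that
\[
\|f\|_{H^{-3/4}}+\|Z\|_{H^{-1/16}}+\|W_0\|_{Y_T}\lesssim\ell,\qquad
\|W_0(T)+\ell G_1\|_{H^{-5/8}}\lesssim1+\ell T,
\]
with constants independent of $\ell$, $\lambda$ and $N$. We take $\lambda$ so large, in terms of $\ell$, that $T<\delta$ and $T^\theta\ell^2$ is small. Then Proposition~\ref{prop_well} applies with $s=-3/4$ and $\rho\sim\ell$, and it gives
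\[
\|P_{\le2}u(T)\|_{L^2}\ge\ell\|P_{\le2}G_1\|_{L^2}-C .
\]
Choosing $\ell$, $\lambda$ and $N$ large, in this order, we obtain \eqref{infl}.
\end{proof}

\section{Appendix}

We show that the endpoint cannot be reached by the standard bilinear estimate
\begin{align}\label{false}
\|B(U,U)\|_{X^{-3/4,\beta-1}}\lesssim\|U\|_{X^{-3/4,\beta}}^2
\end{align}
for any $0\le\beta\le1$. Let $U=U[z]$, where $\widehat z(\tau,\xi)=\mathbf 1_E(\xi)\mathbf 1_{|\tau-\phi(\xi)|\le L}$. The right hand side of \eqref{false} is $\sim N^{-5/2}L^{1+2\beta}$.

Let $H\ge0$ be the space-time Fourier transform of $|m(D)z|^2$. By \eqref{vel}, the left hand side of \eqref{false} is $\gtrsim\|\jb\tau^{\beta-1}H\|_{L^2(\R\times E')}$.

\medskip\noindent
\textbf{Example 1.} Let $L=1$ and $\zeta\in E'$. By \eqref{geo}, $H(\cdot,\zeta)$ is supported in $|\tau|\lesssim N$ and has integral $\sim N^{-1}$. By the Cauchy--Schwarz inequality, the left hand side of \eqref{false} is $\gtrsim N^{\beta-3}$. So \eqref{false} requires $\beta\le1/2$.

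\medskip\noindent
\textbf{Example 2.} Let $L=C_0N$ with a large constant $C_0$. By \eqref{geo}, $H\gtrsim1$ on $[-N,N]\times E'$. So \eqref{false} requires
\[
\|\jb\tau^{\beta-1}\|_{L^2(|\tau|\le N)}\lesssim N^{2\beta-1}.
\]
This fails by a power of $N$ for $\beta<1/2$, and by the factor $(\log N)^{1/2}$ for $\beta=1/2$.

\begin{thebibliography}{99}

\bibitem{BHHT} I. Bejenaru, S. Herr, J. Holmer and D. Tataru, \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity \textbf{22} (2009), 1063--1089.

\bibitem{BHT} I. Bejenaru, S. Herr and D. Tataru, \emph{A convolution estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam. \textbf{26} (2010), 707--728.

\bibitem{BT} I. Bejenaru and T. Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. \textbf{233} (2006), 228--259.

\bibitem{BCW} J. Bennett, A. Carbery and J. Wright, \emph{A non-linear generalisation of the Loomis--Whitney inequality and applications}, Math. Res. Lett. \textbf{12} (2005), 443--457.

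\bibitem{BCS1} J. L. Bona, M. Chen and J.-C. Saut, \emph{Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media I}, J. Nonlinear Sci. \textbf{12} (2002), 283--318.

\bibitem{BCS2} J. L. Bona, M. Chen and J.-C. Saut, \emph{Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media II}, Nonlinearity \textbf{17} (2004), 925--952.

\bibitem{BCL} J. L. Bona, T. Colin and D. Lannes, \emph{Long wave approximations for water waves}, Arch. Ration. Mech. Anal. \textbf{178} (2005), 373--410.

\bibitem{Bo} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, II}, Geom. Funct. Anal. \textbf{3} (1993), 107--156, 209--262.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. \textbf{151} (1997), 384--436.

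\bibitem{Gu} Z. Guo, \emph{Global well-posedness of Korteweg--de Vries equation in $H^{-3/4}(\R)$}, J. Math. Pures Appl. \textbf{91} (2009), 583--597.

\bibitem{Ka} T. Kato, \emph{Well-posedness for the fifth order KdV equation}, Funkcial. Ekvac. \textbf{55} (2012), 17--53.

\bibitem{KV} R. Killip and M. Vi\c san, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. \textbf{190} (2019), 249--305.

\bibitem{Kin} S. Kinoshita, \emph{Global well-posedness for the Cauchy problem of the Zakharov--Kuznetsov equation in 2D}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021), 451--505.

\bibitem{KS} S. Kinoshita and R. Schippa, \emph{Loomis--Whitney-type inequalities and low regularity well-posedness of the periodic Zakharov--Kuznetsov equation}, J. Funct. Anal. \textbf{280} (2021); arXiv:2003.02694.

\bibitem{Ki} N. Kishimoto, \emph{Well-posedness of the Cauchy problem for the Korteweg--de Vries equation at the critical regularity}, Differential Integral Equations \textbf{22} (2009), 447--464.

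\bibitem{KT} N. Kishimoto and K. Tsugawa, \emph{Local well-posedness for quadratic nonlinear Schr\"odinger equations and the ``good'' Boussinesq equation}, Differential Integral Equations \textbf{23} (2010), 463--493.

\bibitem{KM} C. Kwak and C. Maul\'en, \emph{Ill-posedness issues on $(abcd)$-Boussinesq system}, arXiv:2102.01248.

\bibitem{LPaS} F. Linares, M. Panthee and J. D. Silva, \emph{On the Cauchy problem for a Boussinesq type system}, arXiv:1206.3756.

\bibitem{LPS} F. Linares, D. Pilod and J.-C. Saut, \emph{Well-posedness of strongly dispersive two-dimensional surface wave Boussinesq systems}, SIAM J. Math. Anal. \textbf{44} (2012), 4195--4221.

\bibitem{OT} T. Ozawa and Y. Tsutsumi, \emph{Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations}, Differential Integral Equations \textbf{11} (1998), 201--222.

\bibitem{Qu} J. R. Quintero, \emph{The Cauchy problem and stability of solitary waves for a 2D Boussinesq-KdV type system}, Differential Integral Equations \textbf{24} (2011), 325--360.

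\end{thebibliography}

\end{document}
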